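\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\real}{\mathbb{R}} \newcommand{\cpx}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cm}{\mathfrak{M}} \newcommand{\ca}{\mathfrak{A}}
\newcommand{\I}{\mathrm{I}} \newcommand{\J}{\mathrm{J}}
\newcommand{\cD}{\mathcal{D}} \newcommand{\hR}{\hat{R}}
\newcommand{\bB}{\mathbf{B}} \newcommand{\bi}{\mathbf{i}}
\newcommand{\id}{\mathbf{1}} \newcommand{\tp}{\mathrm{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Quantum instantons \\ from a single idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that regular classical ADHM data yield consistent
pairs of instantons on the quantum Minkowski space-time of Frenkel and
Jardim. One explicit idempotent defines the instanton on both affine
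charts, and its anti-self-duality is read off from the defining relation
of the differential calculus. The result holds for every rank, every
charge and every $q>0$. Three of the original definitions have to be
corrected, and we show why.
\end{abstract}

\section*{Introduction}

The anti-self-dual Yang-Mills equation on the four-sphere was reduced to
linear algebra by M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin
\cite{ADHM}. Their instanton bundle is the kernel of a matrix $\cD$ of
degree one in the coordinates, and the connection is obtained by
differentiating a section and projecting the result back to the kernel.
This recipe makes sense over noncommutative algebras, and N. Nekrasov and
A. Schwarz \cite{NS} carried it out for the Heisenberg algebra.

On spaces built from quantum groups there is a new obstacle: functions do
not commute with differentials. B. Zupnik \cite{Z} gave a $q$-deformed ADHM
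construction in which the moduli are noncommutative as well. G. Fiore
\cite{F} found instantons on the quantum Euclidean space after adjoining
inverses of the elements $1+|x|^2/\rho^2$. His multi-instantons also depend
on noncommuting parameters.

I. Frenkel and M. Jardim \cite{FJ} introduced a quantum Minkowski
space-time whose coordinates themselves obey equations of ADHM type, so
that the {\em undeformed} data can be used. Their main theorem, which
closes Section 3 of \cite{FJ}, assigns to each class of regular ADHM data a
class of consistent pairs of quantum instantons, one on each of two affine
charts. The argument passes through the Haar functional of $SU(2)_q$, a
duality theory for free modules, the cohomology of a monad on each chart,
and a comparison of connection matrices. A version for complex data appears
in \cite{FJ2}. We know of no other proof.

In this paper we replace these steps by the study of one matrix. Let $X$ be
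the $2\times2$ matrix of coordinates, let $\cD=\cD(X)$ be the ADHM operator
of \cite{FJ}, and put $\cD'=\cD(LX)$ with $L=\mathrm{diag}(1,q^2)$. The
instanton is defined by the {\em oblique} projection
$$ P=\id-\cD'^\dagger(\cD\cD'^\dagger)^{-1}\cD . $$
The factor $L$ is the new ingredient. With it, the linear terms of
$\cD\cD'^\dagger$ are exactly the matrices which the defining relation of
the calculus moves across $dX$, and anti-self-duality follows at once.
Moreover $P$ is unchanged when $\cD$ and $\cD'$ are multiplied on the left
by invertible matrices, so the same $P$ serves on the second chart. The
curvature formula for such a projection is classical \cite{A}. The use of
commuting pairs of coordinates to exploit stability is taken from
\cite{FJ}.

The theorem cannot be kept word for word. We make three corrections to the
definitions of \cite{FJ}.
\begin{enumerate}
\item Coefficients may have denominators of a specified kind. With
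polynomial coefficients, every consistent pair at $q=1$ has charge zero.
\item The involution exchanges the two differential calculi of \cite{FJ}.
For $q\neq1$ it does not act on either of them separately.
\item The charts are glued, together with their forms and orientations, by
their inclusions in a common algebra. For $q\neq1$ the gluing map printed
in \cite{FJ} is not a homomorphism.
\end{enumerate}
These assertions are proved in Section \ref{compare}. We also show there
that the orthogonal projection used in \cite{FJ} fails to give an
anti-self-dual connection when $q\neq1$, already in charge one. What we
prove is therefore the corrected theorem, for the same data and the same
range of $q$ as the original. Sections \ref{space} and \ref{forms} describe
the setting, and Section \ref{construction} contains the proof.

\tableofcontents

%---------------------------------------------------------------

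\section{Quantum Minkowski space-time and its charts} \label{space}

\subsection{Coordinates}

Fix a real number $q>0$. We follow the notation of \cite{FJ}, omitting the
primes on column indices. The algebra $\cm^\I_q$ is generated over $\cpx$
by the entries of $X=(x_{rs})_{r,s=1,2}$, with relations
\begin{equation} \label{xrel}
\begin{gathered}
x_{11}x_{12}=x_{12}x_{11}, \qquad x_{21}x_{22}=x_{22}x_{21}, \\
x_{21}x_{11}=q^2x_{11}x_{21}, \qquad x_{22}x_{12}=q^2x_{12}x_{22}, \qquad
x_{21}x_{12}=q^2x_{12}x_{21}, \\
\Delta:=x_{11}x_{22}-x_{12}x_{21}=x_{22}x_{11}-x_{21}x_{12}.
\end{gathered}
\end{equation}
It is graded by degree and is an iterated skew polynomial ring. Hence it is
a Noetherian domain and has a skew field of fractions $\K$; see \cite{GW}.
The formulas $x_{11}^\dagger=x_{22}$ and $x_{12}^\dagger=-x_{21}$ define a
conjugate linear anti-involution of $\cm^\I_q$, and so of $\K$. On
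matrices, $\dagger$ includes transposition. Thus
$$ X^\dagger=\begin{pmatrix} x_{22} & -x_{12} \\ -x_{21} & x_{11}
\end{pmatrix}, \qquad XX^\dagger=\Delta\id . $$

The second chart $\cm^\J_q\subset\K$ is generated by the entries of
$Y=(y_{rs})$, where $y_{rs}=q^{r-s}x_{rs}\Delta^{-1}$. These are the
variables of \cite[\S1.3]{FJ}, where $\Delta$ is written $\delta^2$. From
$\Delta x_{rs}=q^{2(s-r)}x_{rs}\Delta$ we get
$$ y_{11}^\dagger=y_{22}, \qquad y_{12}^\dagger=-y_{21}, \qquad
[y_{11},y_{21}]=[y_{12},y_{22}]=0 . $$
Changing charts amounts to inverting $X$:
\begin{equation} \label{Z}
Z:=X^{-1}=X^\dagger\Delta^{-1}=
\begin{pmatrix} y_{22} & -qy_{12} \\ -q^{-1}y_{21} & y_{11} \end{pmatrix}.
\end{equation}

\subsection{Algebras of coefficients}

Let $(\lambda_{11},\lambda_{12},\lambda_{21},\lambda_{22})$ be integer
powers of $q$ with $\lambda_{11}\lambda_{22}=\lambda_{12}\lambda_{21}$.
Then $x_{rs}\mapsto\lambda_{rs}x_{rs}$ defines an automorphism of $\K$,
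which we call a {\em rescaling}. The same group of automorphisms is
obtained by prescribing such factors for the $y_{rs}$.

\begin{definition}
A denominator on $\cm^\I_q$ is a matrix of the form $\theta(NN^\dagger)$
which is invertible over $\K$, where $\theta$ is a rescaling and $N$ is a
matrix over $\cm^\I_q$ with a right inverse over $\cm^\I_q$. The algebra
$\ca^\I\subset\K$ is generated by $\cm^\I_q$ and the entries of the
inverses of all denominators. The algebra $\ca^\J$ is obtained in the same
way from $\cm^\J_q$, and $\ca^{\I\J}$ is generated by $\ca^\I$ and
$\ca^\J$.
\end{definition}

These algebras do not depend on any ADHM datum. They are stable under
$\dagger$, because $\dagger\theta\dagger$ is again a rescaling. For $q=1$ a
denominator is positive definite at every real point of its chart. So in
that case $\ca^\I$ and $\ca^\J$ consist of rational functions which are
smooth on $S^4\setminus\{\infty\}$ and $S^4\setminus\{0\}$, respectively.

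%---------------------------------------------------------------

\section{Differential forms on the two charts} \label{forms}

\subsection{Forms on the first chart}

Order the basis of $\cpx^2\otimes\cpx^2$ as $11,12,21,22$. For
$p=q^{\pm1}$ put
$$ \epsilon=(0,1,-1,0)^\tp, \quad \phi=(0,q,-q^{-1},0), \quad
\hR=\hR_p=p^{-1}\id-\epsilon\phi, \quad
\Pi=\frac{\epsilon\phi}{q+q^{-1}} . $$
Then $\Pi^2=\Pi$, $\hR_p^{-1}=\hR_{1/p}$, and $\hR$ satisfies the braid
relation. With $X_1=X\otimes\id$ and $X_2=\id\otimes X$, the relations
(\ref{xrel}) say that $\hR$ commutes with $X_1X_2$. The matrices $\hR$ and
$\Pi$ are $\hR^\I_{12}$ and $P^{\I-}$ of \cite{FJ}, whose displays must be
read in the order $11,21,12,22$ to give (\ref{xrel}).

The calculus $\Omega_p$ is the differential graded algebra generated by
$\cm^\I_q$ subject to
\begin{equation} \label{calc}
\hR\,X_1\,dX_2=dX_1\,X_2\,\hR^{-1}.
\end{equation}
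We use the standard basis theorem for this calculus \cite{M,S}: the sixteen
ordered products of distinct $dx_{rs}$ are a basis of $\Omega_p$, both as a
left and as a right $\cm^\I_q$-module.

Forms with coefficients in $\K$ are obtained by localization. Indeed, right
multiplication by a nonzero $f\in\cm^\I_q$ is injective on the finite
dimensional left $\K$-space $\K\otimes_{\cm^\I_q}\Omega_p$, and hence
surjective. This is the left Ore condition for $\cm^\I_q\setminus\{0\}$ in
$\Omega_p$, and the right one is symmetric. We denote the localization by
$\Omega_p(\K)$. The differential extends to it by
$d(f^{-1})=-f^{-1}df\,f^{-1}$.

Differentiating (\ref{calc}) gives
$\Pi\,dX_1dX_2=dX_1dX_2\,(\id-\Pi)$; in particular
$dx_{22}dx_{11}=-dx_{11}dx_{22}$. The Hodge operator of \cite{FJ} is
$*\,dX_1dX_2=(\id-2\Pi)\,dX_1dX_2$. So the space
$\Omega^{2,-}_p\subset\Omega^2_p(\K)$ of {\em anti-self-dual} forms is the
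left $\K$-span of the entries of $\Pi\,dX_1dX_2$, that is, of the forms
\begin{equation} \label{asdforms}
q^2\,dx_{1s}\,dx_{2l}-dx_{2s}\,dx_{1l}, \qquad s,l=1,2 .
\end{equation}
The self-dual forms $\Omega^{2,+}_p$ are defined likewise with $\id-\Pi$.

Both spaces are $\K$-bimodules. For (\ref{calc}) and the braid relation
give
\begin{gather*}
dX_1dX_2\,X_3=\hR_{23}\hR_{12}\,X_1\,dX_2dX_3\,\hR_{12}\hR_{23}, \\
\Pi_{12}\hR_{23}\hR_{12}=\hR_{23}\hR_{12}\Pi_{23},
\end{gather*}
so right multiplication by a nonzero polynomial preserves
$\Omega^{2,\pm}_p$. It acts bijectively there, again by finite
dimensionality.

\subsection{Conjugation and forms on the second chart}

Let $g$ be an invertible antidiagonal complex $2\times2$ matrix, and let
$J_g$ be $g\otimes g$ followed by the flip. It preserves the span of
$11,22$ and is scalar on the span of $12,21$, so it commutes with $\hR$ and
$\Pi$. For any $2\times2$ matrices of forms $M,N$ we have
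\begin{equation} \label{flip}
(gMg^{-1})_2\,(gNg^{-1})_1=J_g\,M_1N_2\,J_g^{-1}.
\end{equation}

\begin{proposition} \label{conj}
The rules $(d\omega)^\dagger=d(\omega^\dagger)$ and
$(\omega\omega')^\dagger=(-1)^{|\omega||\omega'|}
\omega'^\dagger\omega^\dagger$ extend $\dagger$ to a bijection
$\Omega_p(\K)\to\Omega_{1/p}(\K)$ which takes $\Omega^{2,-}_p$ to
$\Omega^{2,-}_{1/p}$.
\end{proposition}
\begin{proof}
Applied entry by entry, $\dagger$ takes $X$ to $gXg^{-1}$ with
$g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By
(\ref{flip}), up to conjugation by $J_g$, it exchanges $X_1dX_2$ with
$dX_1X_2$ and changes the sign of $\Pi\,dX_1dX_2$. The exchange turns
(\ref{calc}) into the same relation for $\hR^{-1}$.
\end{proof}

On the second chart we use the forms and the Hodge operator of
$\Omega_p(\K)$. The next statement identifies them with those of
\cite{FJ}. It is not needed in the construction.

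\begin{proposition} \label{second}
In $\Omega_p(\K)$ the matrices $Y,dY$ satisfy the relations which
\cite{FJ} imposes on the second chart for the parameter $p^{-1}$. The Hodge
operator defined there on that chart is $-*$.
\end{proposition}
\begin{proof}
Put $T=X_1X_2$, $u=T^{-1}dX_1X_2$ and $v=T^{-1}X_1dX_2$. Then
$u=\hR v\hR$, so $vu=\hR^{-1}uv\hR$. From $dZ=-Z\,dX\,Z$ we find
\begin{gather*}
Z_2dZ_1=-uT^{-1}, \qquad dZ_2Z_1=-vT^{-1}, \\
dZ_2dZ_1=vuT^{-1}, \qquad dX_1dX_2=Tuv .
\end{gather*}
Hence $Z_2dZ_1=\hR\,dZ_2Z_1\hR$, the entries of $\Pi\,dZ_2dZ_1$ are
anti-self-dual, and those of $(\id-\Pi)\,dZ_2dZ_1$ are self-dual. Now
$Z=gY^\tp g^{-1}$ with
$g=\left(\begin{smallmatrix}0&q\\-1&0\end{smallmatrix}\right)$. Applying
(\ref{flip}) and transposing, we obtain
$$ Y_1dY_2=\hR^\tp\,dY_1Y_2\,\hR^\tp, \qquad
*\,dY_1dY_2=dY_1dY_2\,(\id-2\Pi^\tp). $$
By the differential of the first identity, the last expression equals
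$-(\id-2\Pi^\tp)\,dY_1dY_2$. Finally, $\hR^\tp$ and $\Pi^\tp$ are the
matrices $\hR^\J_{12}$ and $P^{\J-}$ of \cite{FJ}.
\end{proof}

The sign is the classical one: $x\mapsto x/|x|^2$ reverses orientation.

For $\ca=\ca^\I,\ca^\J,\ca^{\I\J}$, let $\Omega_p(\ca)$ be the differential
subalgebra of $\Omega_p(\K)$ generated by $\ca$. Since
$d(G^{-1})=-G^{-1}dG\,G^{-1}$ for a denominator $G$, the bimodule
$\Omega^1_p(\ca^\I)$ is generated by the $dx_{rs}$, and
$\Omega^1_p(\ca^\J)$ by the $dy_{rs}$.

\paragraph{Connections}
A connection on a finitely generated projective right $\ca$-module $E$ is a
linear map $\nabla:E\to E\otimes_\ca\Omega^1_p(\ca)$ with
$\nabla(ef)=(\nabla e)f+e\otimes df$. It is anti-self-dual if $\nabla^2$
takes values in $E\otimes_\ca\Omega^{2,-}_p$. The left module
$E^\vee=\mathrm{Hom}_\ca(E,\ca)$ carries the dual connection, defined by
$d(v(e))=(\nabla v)(e)+v(\nabla e)$.

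An idempotent $m\times m$ matrix $P$ over $\ca$ gives the module $P\ca^m$
with the connection $\nabla e=P\,de$. The dual consists of the rows $v=vP$,
with $\nabla v=dv\,P$. Since $P\,dP\,P=0$, the curvature is left
multiplication by
\begin{equation} \label{curv}
F_P=P\,dP\,dP\,P .
\end{equation}

%---------------------------------------------------------------

\section{Quantum instantons from ADHM data} \label{construction}

\subsection{The classical data}

Let $V$ and $W$ be Hermitian spaces of dimensions $c$ and $n$. An ADHM
datum consists of $B_1,B_2\in\mathrm{End}(V)$, $i:W\to V$ and $j:V\to W$
with
$$ [B_1,B_2]+ij=0, \qquad
[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+ii^\dagger-j^\dagger j=0 . $$
Two data are equivalent if they differ by the action of $U(V)$. A regular
datum is in particular {\em stable}: no proper subspace of $V$ contains
$i(W)$ and is invariant under $B_1$ and $B_2$. This is all we shall use.
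Fix such a datum and put
$$ \bB=\begin{pmatrix} B_2^\dagger & -B_1^\dagger \\ B_1 & B_2
\end{pmatrix}, \qquad
\bi=\begin{pmatrix} j^\dagger \\ i \end{pmatrix}, \qquad
C=B_1B_1^\dagger+B_2B_2^\dagger+ii^\dagger . $$
The ADHM equations become
\begin{equation} \label{adhm}
\bB\bB^\dagger+\bi\bi^\dagger=
\begin{pmatrix} C & 0 \\ 0 & C \end{pmatrix}.
\end{equation}
By stability the images of $B_1$, $B_2$ and $i$ span $V$, so $C$ is
invertible.

In block matrices, elements of $\K$ and forms stand for their products with
$\id_V$. For rows $z,w\in\K^2$ define the $c\times(2c+n)$ matrix
$$ \beta(z,w)=\begin{pmatrix} w-z\bB & \ z\bi \end{pmatrix}. $$
We use the same formula when $z,w$ are $2\times2$ matrices, and we write
$e_1=(1,0)$, $e_2=(0,1)$. The first half of the following proof is the
classical nondegeneracy of the ADHM monad; compare \cite{A,FJ2}.

\begin{lemma} \label{split}
Suppose that one of the rows $z,w$ is $e_1$ or $e_2$, and that the entries
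of the other commute. Then $\beta(z,w)$ has a right inverse over the
algebra generated by these entries.
\end{lemma}
\begin{proof}
We first show that $\beta(z,w)$ is surjective for all complex
$(z,w)\neq0$. This is clear if $z=0$. Otherwise $w=zx$ for a quaternion
$x=\left(\begin{smallmatrix}\bar b&-\bar a\\a&b\end{smallmatrix}\right)$,
and $\beta(z,w)=z\,\beta(\id,x)$. The datum $(B_1-a,B_2-b,i,j)$ is again a
stable solution, and (\ref{adhm}) for this datum shows that
$\beta(\id,x)\beta(\id,x)^\dagger$ is invertible. So $\beta(\id,x)$ is
surjective, and hence so is $\beta(z,w)$.

Now regard the two commuting entries as indeterminates. The maximal minors
of $\beta(z,w)$ have no common zero, so by the Nullstellensatz they
generate the unit ideal. Cramer's rule then gives a polynomial right
inverse.
\end{proof}

\subsection{The construction}

Here are the definitions of \cite[\S3.3]{FJ}, with the corrections
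announced in the Introduction.

\begin{definition}
A quantum instanton over $\ca$ consists of the following, for
$p\in\{q,q^{-1}\}$:
\begin{itemize}
\item a finitely generated projective right $\ca$-module $E_p$ with an
anti-self-dual connection $\nabla:E_p\to E_p\otimes_\ca\Omega^1_p(\ca)$;
\item a conjugate linear bijection $\dagger:E_p\to E_{1/p}^\vee$ such that
$(ef)^\dagger=f^\dagger e^\dagger$,
$(e^\dagger(e'))^\dagger=e'^\dagger(e)$ and
$\nabla\dagger=\dagger\nabla$.
\end{itemize}
A gauge equivalence is an isomorphism of modules preserving $\nabla$ and
$\dagger$. Quantum instantons over $\ca^\I$ and $\ca^\J$ are consistent if
their extensions to $\ca^{\I\J}$ are gauge equivalent.
\end{definition}

For $q=1$ there is one module, and $\dagger$ is a Hermitian form preserved
by $\nabla$. For $q\neq1$ the two values of $p$ are paired, just as they
are in the definition of the quantum sphere in \cite[\S4.1]{FJ}.

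\paragraph{The idempotent}
Put $L=\mathrm{diag}(1,q^2)$ and
$$ \cD=\beta(\id,X), \qquad \cD'=\beta(\id,LX), \qquad
\Xi=\cD\cD'^\dagger . $$
By (\ref{adhm}) we have $\Xi=\Delta L-X\bB^\dagger-\bB X^\dagger L+C$.
Collecting the coefficients of $B_1$, $B_2$ and their adjoints gives
\begin{equation} \label{Xi}
\Xi=\Delta L-B_2S_{11}+B_1S_{12}-B_1^\dagger S_{21}-B_2^\dagger S_{22}+C,
\end{equation}
where
$$ S_{1s}=\begin{pmatrix} x_{1s} & 0 \\ 0 & q^2x_{1s} \end{pmatrix},
\qquad
S_{2s}=\begin{pmatrix} x_{2s} & (1-q^2)x_{1s} \\ 0 & x_{2s}
\end{pmatrix}. $$
In (\ref{Xi}) the operators $B_k$, $B_k^\dagger$ and $C$ act on the factor
$V$ of $\cpx^2\otimes V$, so they commute with all $2\times2$ matrices of
forms.

\begin{proposition} \label{key}
The matrix $\Xi$ is invertible over $\K$, and there is an invertible matrix
$\widetilde\Xi$ over $\K$ such that $\Xi\,dX=dX\,\widetilde\Xi$ in
$\Omega_q(\K)$.
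\end{proposition}
\begin{proof}
Take $p=q$ in (\ref{calc}) and multiply by $q$. The entry in row $kr$ and
column $sl$ reads
\begin{multline*}
x_{ks}\,dx_{rl}-\epsilon_{kr}\,(q^2x_{1s}\,dx_{2l}-x_{2s}\,dx_{1l}) \\
=q^2\,dx_{ks}\,x_{rl}-q\phi_{sl}\,(dx_{k1}\,x_{r2}-dx_{k2}\,x_{r1}).
\end{multline*}
This is the $(k,l)$ entry of the identity
$S_{rs}\,dX=dX\,\widetilde S_{rs}$, where
$$ \widetilde S_{r1}=\begin{pmatrix} q^2x_{r1} & 0 \\ 0 & q^2x_{r1}
\end{pmatrix}, \qquad
\widetilde S_{r2}=\begin{pmatrix} x_{r2} & 0 \\
(q^2-1)x_{r1} & q^2x_{r2} \end{pmatrix}. $$
By (\ref{xrel}), $S_{11}S_{22}-S_{12}S_{21}=\Delta L$ and
$\widetilde S_{11}\widetilde S_{22}-\widetilde S_{12}\widetilde S_{21}
=q^2\Delta L$. Therefore
\begin{equation} \label{det}
\Delta L\,dX=dX\,q^2\Delta L .
\end{equation}
So every term of (\ref{Xi}) moves across $dX$, and this defines
$\widetilde\Xi$. The parts of top degree of $\Xi$ and $\widetilde\Xi$ are
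$\Delta L$ and $q^2\Delta L$, so neither matrix kills a nonzero polynomial
column. Clearing denominators, we see that both are invertible over $\K$.
\end{proof}

We can now define the idempotent
\begin{equation} \label{P}
P=\id-\cD'^\dagger\,\Xi^{-1}\cD .
\end{equation}
It satisfies $\cD P=0$ and $P\cD'^\dagger=0$. Its image is $\ker\cD$, which
has rank $n$.

\begin{proposition} \label{asd}
The entries of $F_P$, computed in $\Omega_q(\K)$, and of $F_{P^\dagger}$,
computed in $\Omega_{1/q}(\K)$, are anti-self-dual.
\end{proposition}
\begin{proof}
We have $P\,dP=-P\,d\cD'^\dagger\,\Xi^{-1}\cD$ and
$dP\,P=-\cD'^\dagger\,\Xi^{-1}d\cD\,P$. Multiplying these and using
Proposition \ref{key},
\begin{equation} \label{F}
F_P=P\,d\cD'^\dagger\,\Xi^{-1}d\cD\,P
=P\begin{pmatrix} dX^\dagger L\,dX\ \widetilde\Xi^{-1} & 0 \\ 0 & 0
\end{pmatrix}P .
\end{equation}
Up to sign, the entries of $dX^\dagger L\,dX$ are the forms
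(\ref{asdforms}). Since $\Omega^{2,-}_q$ is a bimodule, the claim for $P$
follows. The claim for $P^\dagger$ follows from Proposition \ref{conj},
because $F_{P^\dagger}=-(F_P)^\dagger$.
\end{proof}

\begin{proposition} \label{both}
The entries of $P$ lie in $\ca^\I\cap\ca^\J$.
\end{proposition}
\begin{proof}
By (\ref{Xi}), $\Xi$ is block upper triangular. Put
$N_r=\beta(e_r,(x_{r1},x_{r2}))$. The diagonal blocks of $\Xi$ are
$N_1N_1^\dagger$ and $\theta(N_2N_2^\dagger)$, where $\theta$ has factors
$(q^2,q^2,1,1)$. They are invertible over $\K$ because $\Xi$ is, so by
Lemma \ref{split} they are denominators on $\cm^\I_q$. Thus $\Xi^{-1}$ and
$P$ have entries in $\ca^\I$.

Next put $Z'=ZL^{-1}$. Formula (\ref{P}) is unchanged if we replace $\cD$,
$\cD'$ and $\Xi$ by $Z\cD=\beta(Z,\id)$, $Z'\cD'=\beta(Z',\id)$ and
$$ \Xi_\J=Z\,\Xi\,Z'^\dagger
=\id-Z\bB-\bB^\dagger Z'^\dagger+C\,ZZ'^\dagger . $$
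These are matrices over $\cm^\J_q$, since $Z$ is given by (\ref{Z}) and
$$ Z'^\dagger=\begin{pmatrix} y_{11} & q^{-1}y_{12} \\
q^{-1}y_{21} & q^{-2}y_{22} \end{pmatrix}. $$
In the lower left block of $\Xi_\J$ the linear terms cancel, leaving
$q^{-1}C\,[y_{11},y_{21}]=0$. The diagonal blocks are
$\theta_r(M_rM_r^\dagger)$, where
$$ M_1=\beta((y_{22},-y_{12}),e_1), \qquad
M_2=\beta((-y_{21},y_{11}),e_2), $$
and $\theta_1$, $\theta_2$ multiply the $y_{rs}$ by $(1,q,q^{-1},1)$ and
$(1,q^{-1},q^{-1},q^{-2})$. As before, they are denominators on $\cm^\J_q$
by Lemma \ref{split}. Thus $\Xi_\J^{-1}$ and $P$ have entries in $\ca^\J$.
\end{proof}

Write $P_q=P$ and $P_{1/q}=P^\dagger$. This is unambiguous for $q=1$, since
then $\cD'=\cD$ and $P=P^\dagger$. For $\ca=\ca^\I$ or $\ca^\J$ set
\begin{equation} \label{E}
E_p=P_p\,\ca^{2c+n}, \qquad \nabla e=P_p\,de .
\end{equation}
By Propositions \ref{both} and \ref{asd}, these are projective modules of
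rank $n$ with anti-self-dual connections.

\paragraph{Real structure}
Conjugate transposition takes the columns $e=P_pe$ bijectively to the rows
$v=vP_{1/p}$, that is, $E_p$ to $E_{1/p}^\vee$. The two algebraic
identities in the Definition hold for all columns, and
$(\nabla e)^\dagger=d(e^\dagger)\,P_{1/p}=\nabla(e^\dagger)$.

\paragraph{Consistency}
The instantons on the two charts come from the same matrices $P_p$. Their
extensions to $\ca^{\I\J}$ are therefore equal.

\paragraph{Gauge equivalence}
Acting on the datum by $g\in U(V)$ replaces $\cD$ by
$(g\oplus g)\,\cD\,G^{-1}$ with $G=g\oplus g\oplus\id_W$, and likewise for
$\cD'$. So $P_p$ becomes $GP_pG^{-1}$. Being constant and unitary, $G$ is a
gauge equivalence on both charts at once.

\medskip

This completes the proof of the main result.

\begin{theorem} \label{main}
For every $q>0$ and all $n$ and $c$, formulas (\ref{P}) and (\ref{E})
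define a map from equivalence classes of regular ADHM data to gauge
equivalence classes of consistent pairs of quantum instantons of rank $n$.
For $q=1$ it is the classical ADHM construction.
\end{theorem}

%---------------------------------------------------------------

\section{The original formulation and further remarks} \label{compare}

\subsection{Why the definitions must be corrected}

\paragraph{Denominators}
In \cite{FJ} connections have coefficients in $\cm^\I_q$ and $\cm^\J_q$.
Take $q=1$. The two charts then cover the Grassmannian of planes in
$\cpx^4$ outside a subset of codimension two. For a consistent polynomial
pair, $\mathrm{Tr}(F\wedge F)$ is a regular 4-form on their union, so it
extends to the Grassmannian. The latter has no nonzero holomorphic 4-forms.
Hence the charge is zero, and no ADHM instanton with $c>0$ is of this kind.

The inverses used in \cite{FJ} are missing for other $q$ too. Consider the
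regular datum
\begin{equation} \label{basic}
c=1, \quad n=2, \quad B_1=B_2=0, \quad j^\dagger=(1,0), \quad i=(0,1).
\end{equation}
Here $\cD=(X\ \ \id)$ and $\cD\cD^\dagger=(1+\Delta)\id$. The argument of
\cite[\S3.3]{FJ} inverts this matrix over $\cm^\I_q$, which is impossible
in a graded domain. It relies on the assertion in \cite[\S3.2]{FJ} that an
injection of free modules splits, and multiplication by $x_{11}$ is a
counterexample.

\paragraph{The involution}
Relation (\ref{calc}) contains $x_{rr}\,dx_{rr}=p^2\,dx_{rr}\,x_{rr}$ for
$r=1,2$. Conjugating the case $r=1$ gives
$dx_{22}\,x_{22}=p^2x_{22}\,dx_{22}$. So $\dagger$ can act on $\Omega_p$
only if $p^4=1$, and for $q\neq1$ the equation
$\nabla\dagger=\dagger\nabla$ must involve both calculi. This behaviour of
conjugation is well known for quantum Euclidean spaces \cite{OZ,F}.

\paragraph{The gluing}
The map $\eta$ of \cite[\S1.3]{FJ} sends the commuting elements $x_{11}$
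and $x_{12}$ to $\Delta y_{22}=x_{22}$ and $-\Delta y_{12}=-qx_{12}$, which
do not commute if $q\neq1$. We have used instead the identification already
present in \cite{FJ}, where both charts are defined as subalgebras of one
extended quantum group.

\subsection{The orthogonal projection}

On the first chart our module $E_q$ is that of Frenkel and Jardim, with
scalars extended. After a constant unitary change of basis, their monad
maps are $\alpha_\I=N_1^\dagger$ and $\beta_\I=N_2$. By Lemma \ref{split}
both split over $\cm^\I_q$. So $\ker\beta_\I/\mathrm{Im}\,\alpha_\I$ is
projective over $\cm^\I_q$, and its formation commutes with extension of
scalars. Over $\ca^\I$ the matrix $\alpha_\I^\dagger\alpha_\I$ is
invertible, which identifies this quotient with $\ker\cD=E_q$.

The connection is different, since \cite{FJ} uses
$P_0=\id-\cD^\dagger(\cD\cD^\dagger)^{-1}\cD$. Take the datum (\ref{basic})
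and $p=q$. The columns of
$\psi=\left(\begin{smallmatrix}\id\\-X\end{smallmatrix}\right)$ are a basis
of $\ker\cD$, and the first equality in (\ref{F}), with $\cD$ in place of
$\cD'$, gives
$$ \psi^\dagger F_{P_0}\psi=dX^\dagger\,(1+\Delta)^{-1}dX . $$
By (\ref{det}), $\Delta\,dx_{11}=q^2dx_{11}\,\Delta$ and
$\Delta\,dx_{21}=dx_{21}\,\Delta$. So the upper left entry is
$$ -dx_{11}dx_{22}\,(1+q^2\Delta)^{-1}-dx_{12}dx_{21}\,(1+\Delta)^{-1}. $$
On the other hand, reducing (\ref{asdforms}) to ordered products shows that
$\Omega^{2,-}_q$ has the left and right basis
$$ dx_{11}dx_{21}, \qquad dx_{12}dx_{22}, \qquad
dx_{11}dx_{22}+q^2\,dx_{12}dx_{21}. $$
The entry is therefore anti-self-dual only if $q=1$. (The basis displayed
in \cite{FJ} lacks the factor $q^2$; the conclusion is the same with that
basis.) Since $P_0^\dagger=P_0$, Proposition \ref{conj} gives the same
result for $p=q^{-1}$.

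For the oblique projection and the same datum, put
$\chi=(\id\ \ {-X^\dagger L})$. Then $\chi P=\chi$, and (\ref{F}) gives
$$ \chi F_P\psi=dX^\dagger L\,dX\,(\id+q^2\Delta L)^{-1}. $$
This is nonzero and anti-self-dual. It deforms the curvature
$d\bar x\wedge dx/(1+|x|^2)^2$ of the basic instanton, written here in an
unnormalized frame.

\subsection{Further perspectives}

For $q\neq1$ the real structure determines each of the two connections from
the other, but does not restrict either one alone. Also, rescalings need
not commute with $\dagger$, and we make no claim that denominators are
invertible in Hilbert space representations of $\cm^\I_q$. Both points bear
on the right formulation of the completeness conjecture of \cite{FJ}, which
asks whether the ADHM map is bijective. That conjecture is not part of the
theorem, and we do not address it.

\end{document}
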